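\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma_k}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[A short proof of global regularity]
{A short proof of global $W^{2,p}$ and $C^{2,\alpha}$ regularity for the $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-Hessian equation, boundary regularity, two-point maximum principle, spherical means, maximal function.}

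\begin{abstract}
We give a short proof of Lyu's theorems on the Dirichlet problem for
$\sigma_k(D^2u)=f$ on a strictly $(k-1)$-convex domain with $C^3$ boundary
and $C^3$ boundary values. The solution lies in $W^{2,p}(\Om)$ for all
finite $p$ if $f$ is positive and continuous on $\overline\Om$, and in
$C^{2,\alpha}(\overline\Om)$ if $f$ is also $C^\alpha$. Both results follow
from a two-point maximum principle near the boundary and one inequality for
the level sets of $\Delta u$. The argument is the same for all $2\le k\le n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Om\subset\R^n$ be a bounded domain and let $2\le k\le n$. This paper
concerns the regularity up to the boundary of solutions of
\begin{equation}\label{eq:dirichlet}
 \sigma_k(D^2u)=f\quad\text{in }\Om,\qquad u=\varphi\quad\text{on }\partial\Om .
\end{equation}

Here $\sigma_j(A)$ is the $j$th elementary symmetric function of the
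eigenvalues of a symmetric matrix $A$, and $\sigma_0=1$. In every dimension,
$\Gamma_j$ stands for the cone on which $\sigma_1,\dots,\sigma_j$ are
positive. We call a $C^2$ function admissible if its Hessian lies in $\Ga$.
We call $\Om$ strictly $(k-1)$-convex if the vector $\kappa$ of principal
curvatures of $\partial\Om$, taken positive for a ball, lies in
$\Gamma_{k-1}$ at all boundary points.

A function $u\in C(\overline\Om)$ is $k$-convex if all its $C^2$ upper test
functions have Hessian in $\overline\Ga$ at the contact point. Such a function
has a Hessian measure $\mu_k[u]$ in the sense of Trudinger and
Wang~\cite{TW1,TW2}. It is a \emph{weak solution} of \eqref{eq:dirichlet}
if $\mu_k[u]=f\,dx$ and $u=\varphi$ on $\partial\Om$.

\begin{theorem}\label{thm:wp}
Assume that $2\le k\le n$, that $\Om$ is strictly $(k-1)$-convex, and that
$\partial\Om$ and $\varphi$ are of class $C^3$. If $f\in C(\overline\Om)$ and
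$0<\lambda\le f\le\Lambda$, then every weak solution of \eqref{eq:dirichlet}
is in $W^{2,p}(\Om)$ for $1<p<\infty$, with
\[
 \|u\|_{W^{2,p}(\Om)}\le C_p .
\]
The constant is determined by $n,k,p,\lambda,\Lambda,\Om,\varphi$ and a
modulus of continuity of~$f$.
\end{theorem}

\begin{theorem}\label{thm:c2alpha}
In the situation of Theorem~\ref{thm:wp}, assume also that
$f\in C^\alpha(\overline\Om)$, where $0<\alpha<1$. Then
$u\in C^{2,\alpha}(\overline\Om)$, with
\[
 \|u\|_{C^{2,\alpha}(\overline\Om)}\le C .
\]
The constant is determined by $n,k,\alpha,\lambda$,
$\|f\|_{C^\alpha(\overline\Om)}$, $\Om$ and $\varphi$.
\end{theorem}

Of $\Om$ and $\varphi$, the constants involve only the diameter, the size of
the boundary charts, a lower bound for $\dist(\kappa,\partial\Gamma_{k-1})$,
and the $C^3$ norms and moduli of continuity of third derivatives of the
charts and of $\varphi$.

Both theorems are known. Lyu proved them for $3\le k\le n-1$ in~\cite{Lyu}
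and for $k=2$ in~\cite{LyuK2}. For $k=n$, Theorem~\ref{thm:wp} is due to
Savin~\cite{Savin} and Theorem~\ref{thm:c2alpha} to Trudinger and
Wang~\cite{TWMA}, after the interior theory of Caffarelli~\cite{Caffarelli}.
For $k=2$, the corresponding interior estimates were obtained by Chen, Zhou
and Zhu~\cite{CZZ} and by Lyu~\cite{LyuInterior}. For the complex
Monge--Amp\`ere equation, Huang and Zhang~\cite{HZ} proved the analogue of
Theorem~\ref{thm:c2alpha}, and Seyyedali~\cite{Seyyedali} proved $W^{2,p}$
estimates on closed K\"ahler manifolds. Both use a parabolic flow.

To our knowledge, \cite{Lyu} contains the only earlier proof for
$3\le k\le n-1$. There the $W^{2,p}$ estimate is obtained by solving an
auxiliary fully nonlinear Dirichlet problem and comparing its solution with
$u$ through a weighted second variation formula. The Hessian bound requires,
in addition, a resolvent averaging argument, a dyadic family of approximating
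problems, and boundary estimates for the twice differentiated equation.

We need none of these constructions, and we never differentiate $f$.
There are two main steps, each common to both theorems. First, we compare
the values of the solution at two points with the same distance $d$ to the
boundary. This shows that $u$ is within $Cd^{2-\eps}$ of an affine function
at scale $d$, with $\eps=0$ if $f$ is H\"older continuous
(Proposition~\ref{prop:boundary}). Second, we compare the Hessian mass of $u$
with that of an explicit envelope of its spherical means. This bounds the
level sets of $\Delta u$ by a small multiple of those of its maximal function
(Proposition~\ref{prop:level}). Integrating this inequality gives
Theorem~\ref{thm:wp}. Iterating it in the manner of De Giorgi bounds the
Hessian.

Several ideas come from earlier work. The two-point method is that of Ishii
and Lions~\cite{IL}. He~\cite{He} applied it to gradient estimates for Hessian
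equations, and Hung, Liu and Trudinger~\cite{HLT} developed a three-point
version for interior Hessian estimates. Envelopes of averages with a penalty
on the radius are a form of Kiselman's Legendre transform~\cite{Kiselman}.
Lyu~\cite[Section~2]{LyuInteriorK} used such an envelope over dyadic radii,
together with the maximal function and the integration by parts that we
also use, to prove interior $W^{2,1}$ regularity. We let the radius vary
continuously, which bounds the trace at the optimal radius with constant one.
With the sharp midpoint inequality of Lemma~\ref{lem:algebra}, this produces
the small factor needed for higher integrability. Lemma~\ref{lem:margin} is
\cite[Proposition~2.2]{Lyu}, which builds on \cite[Section~6]{CNS} and
\cite{Wang}. We reprove it with a variant of the same barrier, written in
terms of the defining function as in~\cite{HZ}. The approximation argument
and the final passage from $C^{1,1}$ to $C^{2,\alpha}$ are standard and are
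arranged as in~\cite{Lyu}.

The two main steps and Theorem~\ref{thm:wp} are proved in
Section~\ref{sec:wp}, and Theorem~\ref{thm:c2alpha} is deduced in
Section~\ref{sec:c2alpha}.

\section{Global \texorpdfstring{$W^{2,p}$}{W2,p} estimates}\label{sec:wp}

Until the last part of this section we prove a priori estimates. Thus $\Om$
and $f$ are smooth, $\varphi$ is the restriction of a smooth function $\Phi$
on $\R^n$, and $u\in C^\infty(\overline\Om)$ is an admissible solution.
Replacing $u$ by $R^{-2}u(Rx)$, we assume that $\Om$ has diameter at most one.
Let $\omega$ be a nondecreasing modulus of continuity of $f$. A constant is
\emph{controlled} if it depends only on the quantities allowed in the
theorems, with $\Phi$ in place of $\varphi$. The letters $c,C$ denote
controlled positive constants. We write $A[\xi]=A\xi\cdot\xi$.

Let $d$ be the signed distance to $\partial\Om$, positive in $\Om$, and let
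$\nu=Dd$. By \cite[Section~14.6]{GT}, there are controlled
$s_0,\theta\in(0,1)$ such that, on $\{|d|\le s_0\}$, the $C^3$ norm of $d$ and
the modulus of continuity of $D^3d$ are controlled and
\begin{equation}\label{eq:convex}
 -D^2d|_{\nu^\perp}-\theta I\in\Gamma_{k-1}.
\end{equation}
We will decrease $s_0$ finitely many times. Put $w=u-\Phi$, and let
$q=Dw\cdot\nu$ on $\partial\Om$. Since $w$ vanishes on the boundary,
\begin{equation}\label{eq:tangential}
 D^2u|_{\nu^\perp}=(D^2\Phi+qD^2d)|_{\nu^\perp}\qquad\text{on }\partial\Om .
\end{equation}

\subsection{Algebraic inequalities and the Lipschitz bound}

We recall the basic facts from \cite{Garding} and \cite[Section~1]{CNS}.
The cone $\Ga$ is open and convex, its closure contains the nonnegative
matrices, and $\sigma_k^{1/k}$ is concave on it. Hence adding an element of
$\overline\Ga$ to $A\in\Ga$ does not decrease $\sigma_1,\dots,\sigma_k$.
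For $A\in\Ga$ we have $|A|\le\tr A$, and the restriction of $A$ to a
hyperplane is in $\Gamma_{k-1}$. For $j\le k$ the matrix
$\sigma_j^{ab}(A)=\partial\sigma_j/\partial A_{ab}$ is positive definite, with
trace $(n-j+1)\sigma_{j-1}(A)$. For any symmetric $A$ and unit vector $e$,
\begin{equation}\label{eq:block}
 \sigma_j(A+Je\otimes e)=\sigma_j(A)+J\sigma_{j-1}(A|_{e^\perp}).
\end{equation}
In particular, if $|A|\le C$ and $A|_{e^\perp}-cI\in\Gamma_{k-1}$, then a
controlled choice of $J$ makes $\sigma_j(A+Je\otimes e)$, $1\le j\le k$, as
large as we wish.

\begin{lemma}\label{lem:algebra}
Let $\ell$ be a linear functional that is positive on $\Ga$. Let $A,B\in\Ga$
and $t=\ell(B)/\ell(A)$. Then
\[
 \sigma_k(A+B)\ge(1+t)\,\sigma_k(A),\qquad
 \sigma_k\Bigl(\frac{A+B}2\Bigr)\ge\frac{1+t}{2\sqrt t}\,\sqrt{\sigma_k(A)\sigma_k(B)} .
\]
\end{lemma}

\begin{proof}
By G\aa rding's theorem~\cite{Garding},
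$\sigma_k(A+sB)=\sigma_k(A)\prod_{j=1}^k(1+st_j)$ with
$0<t_1\le\dots\le t_k$, and both $B-t_1A$ and $t_kA-B$ lie in $\overline\Ga$.
Applying $\ell$ gives $t_1\le t\le t_k$, and the first inequality follows.
Next,
\[
 \frac{\sigma_k((A+B)/2)}{\sqrt{\sigma_k(A)\sigma_k(B)}}
 =\prod_{j=1}^k\frac{1+t_j}{2\sqrt{t_j}} .
\]
The function $(1+s)/(2\sqrt s)$ is at least one, decreases on $(0,1]$ and
increases on $[1,\infty)$. So its maximum on $[t_1,t_k]$ is attained at an
endpoint, which gives the second inequality.
\end{proof}

The next bound is contained in the much more general estimates of
\cite{He,LMZ}. We include a direct proof.

\begin{lemma}\label{lem:lipschitz}
For $x,y\in\overline\Om$ we have $|w(x)|\le Cd(x)$ and $|u(x)-u(y)|\le C|x-y|$.
\end{lemma}

\begin{proof}
Subharmonicity and comparison with a convex paraboloid give $|u|\le C$. Let
\begin{equation}\label{eq:rho}
 \rho(s)=s-Js^2,\qquad 0\le s\le s_0\le\frac1{4J},
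\end{equation}
so that $1/2\le\rho'\le1$ and $s/2\le\rho(s)\le s$. We have
$-D^2(\rho\circ d)=-\rho'D^2d+2J\nu\otimes\nu$. For large $J$, \eqref{eq:convex}
and \eqref{eq:block} show that $\sigma_1,\dots,\sigma_k$ of this matrix are at
least one on $\{0\le d\le s_0\}$. For large $L$, therefore, $\Phi-L\rho(d)$ is
admissible with $\sigma_k>\Lambda$ there, $\Phi+L\rho(d)$ is superharmonic, and
$L\rho(s_0)\ge\sup|w|$. Comparison gives $|w|\le Cd$.

Consider $u(x)-u(y)-b\,(2|x-y|-|x-y|^2/2)$ on $\overline\Om\times\overline\Om$.
For large $b$ it is nonpositive when $x$ or $y$ is on the boundary, by the
bound for $w$. Suppose it has a positive maximum at $(x,y)$. Put $X=D^2u(x)$,
$Y=D^2u(y)$, $e=(x-y)/|x-y|$ and $X'=X|_{e^\perp}$. Then
\[
 X[\xi]-Y[\zeta]\le-b|\xi-\zeta|^2\qquad\text{whenever }\xi-\zeta\in\R e .
\]
Taking $(\xi,\zeta)=(e,0)$ gives $X[e]\le-b$. Taking $\xi$ to be the projection
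of $\zeta$ onto $e^\perp$ gives $Y\ge\diag(X',b)$. The matrix $\diag(X',X[e])$
is the mean of $X$ and its reflection in $e^\perp$, so it lies in $\Ga$, and
hence so does $\diag(X',-b)$. This means that
$\sigma_j(X')>b\sigma_{j-1}(X')$ for $1\le j\le k$. Consequently
$\sigma_k(Y)\ge\sigma_k(X')+b\sigma_{k-1}(X')>b^k$, which is false if
$b^k\ge\Lambda$.
\end{proof}

\subsection{Barriers at a boundary point}

\begin{lemma}\label{lem:margin}
There is a controlled $c_0\in(0,1)$ such that
$D^2u|_{\nu^\perp}-c_0I\in\Gamma_{k-1}$ on $\partial\Om$.
\end{lemma}

\begin{proof}
Place the origin at a boundary point, with $\nu(0)=e_n$. Let $\Theta$ be a
symmetric matrix on $e_n^\perp$ with $\tr\Theta=1$ and $\tr(\Theta B)\ge0$ for
all $B\in\Gamma_{k-1}$. Then $\Theta\ge0$. Extend $\Theta$ to $\R^n$ by
$\Theta e_n=0$. By duality, it is enough to show that $\tr(\Theta D^2u(0))\ge c$
for all such $\Theta$.

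Let $\tilde d=d+\theta|x|^2/4$. For $x$ near the origin, choose a rotation
$R_x$ that depends smoothly on $D\tilde d(x)$ and takes $e_n$ to
$D\tilde d/|D\tilde d|$, with $R_0=I$. Put $\Theta_x=R_x\Theta R_x^T$ and
$\ell_x(A)=\tr(\Theta_xA)$. Then $\ell_x$ is positive on $\Ga$, $\ell_x(I)=1$
and $\Theta_xD\tilde d=0$. By \eqref{eq:convex}, $\ell_0(D^2d)\le-\theta$.
Hence $\ell_x(D^2\tilde d)\le-\theta/4$ in a ball of controlled radius.

Let $W=\Phi+(a+b\cdot x)d$, where $a\in\R$ and $b\in\R^n$. Since
$\Theta_xDd=-\frac\theta2\Theta_xx$,
\[
 \ell_x(D^2W)=\ell_x(D^2\Phi+aD^2d)+(b\cdot x)\,\ell_x(D^2d)-\theta\,\Theta_xb\cdot x .
\]
Choose $a$ so that $\ell_0(D^2\Phi+aD^2d)=0$. The last two terms vanish at the
origin, and their gradient there is $(\ell_0(D^2d)I-\theta\Theta)b$. The matrix
in this expression is at most $-\theta I$. So we can choose $b$ to make the
gradient of $\ell_x(D^2W)$ vanish at the origin, and then $|a|+|b|\le C$. This
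gradient has a controlled modulus of continuity. For each $\eps\in(0,1)$ there
is thus a controlled $r=r(\eps)$ such that $|\ell_x(D^2W)|\le\eps|x|$ in $B_r$.

For $N\ge1$ let
\[
 V=W-\frac{\eps^2}Nd+\frac N2\tilde d^{\,2}.
\]
In $\Om\cap B_r$ we have $\tilde d\ge\theta|x|^2/4$, and therefore
\[
 \ell_x(D^2V)\le\eps|x|+\frac{C\eps^2}N-\frac\theta4N\tilde d
 \le\frac{C\eps^2}N-\frac\theta8N\tilde d .
\]
At a point where $D^2V\in\Ga$, this forces $N\tilde d\le C$. Hence
$|D^2V-ND\tilde d\otimes D\tilde d|\le C$, and $\sigma_k(D^2V+I)\le CN$ by
\eqref{eq:block}. The first inequality of Lemma~\ref{lem:algebra}, with $B=I$,
then gives
\[
 \sigma_k(D^2V)\le\ell_x(D^2V)\,\sigma_k(D^2V+I)\le C\eps^2 ,
\]
where $C$ is independent of $\eps$ and $N$. Fix $\eps$ so that
$C\eps^2<\lambda$. Then $u-V$ has no local maximum in $\Om\cap B_r$.

Fix $N$ so large that $V\ge u$ on $\Om\cap\partial B_r$. On $\partial\Om$ we
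have $V\ge\Phi=u$. Thus $u\le V$ in $\Om\cap B_r$, with equality at the origin,
and so $q(0)\le a-\eps^2/N$. By \eqref{eq:tangential} and the choice of $a$,
\[
 \ell_0(D^2u(0))=(q(0)-a)\,\ell_0(D^2d)\ge\theta\eps^2/N . \qedhere
\]
\end{proof}

The following lemma turns a bound along the level surfaces of $d$ into a
bound in the normal direction. Put $c_1=c_0/16$.

\begin{lemma}\label{lem:normal}
After decreasing $s_0$, the following holds for $0<s\le s_0$, $0<\beta\le1$
and $K\ge1$. Suppose that
\[
 |w(x)-w(y)|\le Ks|x-y|^\beta+c_1|x-y|^2\qquad\text{whenever }d(x)=d(y)=s .
\]
Then, for every $x_0\in\partial\Om$ and every $x$ with $d(x)=s$,
\[
 |w(x)-q(x_0)s|\le C|x-x_0|^2+C(Ks)^{2/(2-\beta)} .
\]
\end{lemma}

\begin{proof}
Let $V_\pm(y)=\Phi(y)+q(x_0)d(y)\pm\bigl(Jd(y)^2-4c_1|y-x_0|^2\bigr)$. By
Lemma~\ref{lem:margin}, \eqref{eq:tangential} and \eqref{eq:block}, we can
choose $J$ so that, at $x_0$, we have $\sigma_j(D^2V_+)\ge\Lambda+1$ for
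$1\le j\le k$ and $\Delta V_-\le-1$. On a closed ball $\overline{B_r}(x_0)$ of
controlled radius, $V_+$ is then admissible with $\sigma_k(D^2V_+)>\Lambda$, and
$\Delta V_-<0$. Since $|w|\le Cd$, we can decrease $s_0$ so that $V_+<u<V_-$ on
$\partial B_r(x_0)\cap\{0\le d\le s_0\}$. On $\partial\Om$ we have
$V_+\le u\le V_-$.

Suppose that $V_+<u$ on $\overline{B_r}(x_0)\cap\{d=s\}$. For small $t>0$, the
function $V_++td$ is then a strict subsolution in $B_r(x_0)\cap\{0<d<s\}$ that
lies below $u$ on the boundary of this set, hence also inside. Taking normal
derivatives at $x_0$ gives $q(x_0)+t\le q(x_0)$, which is absurd. So there is a
point $y$ with $d(y)=s$ and
\[
 w(y)\le q(x_0)s+Js^2-4c_1|y-x_0|^2 .
\]
Since $|y-x_0|^2\ge\frac12|x-y|^2-|x-x_0|^2$ and $s\le|x-x_0|$, the hypothesis
gives
\[
 w(x)-q(x_0)s\le C|x-x_0|^2+Ks|x-y|^\beta-c_1|x-y|^2 .
\]
The sum of the last two terms is at most $C(Ks)^{2/(2-\beta)}$. The lower bound
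follows in the same way from $V_--td$ and the subharmonicity of $u$.
\end{proof}

\subsection{A two-point estimate near the boundary}

\begin{proposition}\label{prop:boundary}
Let $0\le\eps<1$. If $\eps=0$, assume that $\omega(t)\le Ct^\alpha$. Then for
each $x\in\Om$ there is an affine function $L_x$ such that
\[
 |u-L_x|\le C_\eps\,d(x)^{2-\eps}\qquad\text{in }B_{d(x)}(x),
\]
where $C_\eps$ depends only on $\eps$ and the controlled quantities.
\end{proposition}

\begin{proof}
Constants may now depend on $\eps$. Define $\beta\in(0,1]$ by
$2/(2-\beta)=2-\eps$. Put $\gamma=0$ if $\beta<1$ and $\gamma=\alpha/3$ if
$\beta=1$. In both cases $\omega(h)=o(h^{2\gamma})$ as $h\to0$. On $(0,1]$ the
function $\psi(h)=2h^\beta-h^{\beta+\gamma}$ is increasing and satisfies
\[
 h^\beta\le\psi\le2h^\beta,\qquad 0\le h\psi'\le\psi,\qquad
 ch^{\beta+\gamma-2}\le-\psi''\le Ch^{\beta-2}.
\]
With $\rho$ as in \eqref{eq:rho}, $K\ge1$ and $0<\eta\le c_1$, let
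\begin{gather*}
 \Psi(s,h)=K\rho(s)\psi(h)+\eta h^{2+2\gamma},\\
 Z_K(x,y)=w(x)-w(y)-\Psi\bigl(d(x),|x-y|\bigr).
\end{gather*}
We consider $Z_K$ on the compact set $\{0\le d(x)=d(y)\le s_0\}$. We will choose
$\eta$, then $J$ and $s_0$, and finally a controlled $K_0$, so that
\begin{equation}\label{eq:halving}
 K\ge K_0\ \text{ and }\ Z_{2K}\le0\quad\Longrightarrow\quad Z_K\le0 .
\end{equation}

This will prove the proposition. Indeed, $w/d$ is smooth up to $\partial\Om$, so
$Z_K\le0$ for all $K$ above some value depending on $u$. Repeated use of
\eqref{eq:halving} gives $Z_{K_0}\le0$. If $d(x)\le s_0/2$ and $x_0$ is the
nearest boundary point, Lemma~\ref{lem:normal} then gives
$|u-\Phi-q(x_0)d|\le Cd(x)^{2-\eps}$ in $B_{d(x)}(x)$. We take for $L_x$ the
first order Taylor polynomial of $\Phi+q(x_0)d$ at $x_0$. If $d(x)>s_0/2$, we
take $L_x=0$.

To prove \eqref{eq:halving}, suppose that $Z_{2K}\le0$ and that $Z_K$ has a
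positive maximum at $(x,y)$. Then $s=d(x)=d(y)$ and $h=|x-y|$ are positive.
Below, $c$ and $C$ are independent of $J$ and $K$, and also of $\eta$ until it
is fixed. Lemma~\ref{lem:lipschitz} gives $\Psi(s,h)\le C\min\{s,h\}$. Hence
\begin{equation}\label{eq:small}
 K\psi(h)\le C,\qquad Ks\le C,\qquad 0\le\Psi_h(s,h)\le C .
\end{equation}
In particular $s$ and $h$ are small when $K$ is large, and we may assume that
$2s+h<s_0$. Put $\mu=Ksh^{\beta-2}$.

\emph{A lower bound for $\mu$.}
We first show that the term $\eta h^{2+2\gamma}$ keeps the maximum away from
the boundary. The points $\hat x=x+s\nu(x)$ and $\hat y=y+s\nu(y)$ lie on
$\{d=2s\}$, and $\hat h=|\hat x-\hat y|\le(1+Cs)h$. By the concavity of $\rho$
and $\psi$ and by \eqref{eq:small}, for large $K$,
\[
 \Psi(2s,\hat h)\le2K\rho(s)(1+Cs)\psi(h)+\tfrac32\eta h^{2+2\gamma}
 \le2\Psi(s,h)+Cs^2-\tfrac12\eta h^{2+2\gamma}.
\]
Since $Z_K(\hat x,\hat y)\le2Z_K(x,y)$, it follows that
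\[
 \tfrac12\eta h^{2+2\gamma}\le Cs^2+|2w(x)-w(\hat x)|+|2w(y)-w(\hat y)| .
\]
As $Z_{2K}\le0$, Lemma~\ref{lem:normal} applies with $4K$ in place of $K$. Use
it at the levels $s$ and $2s$, with $x_0$ the boundary point nearest to $x$ or
to $y$. It bounds the right-hand side by
$C(Ks)^{2/(2-\beta)}=Ch^2\mu^{2/(2-\beta)}$. Because $\gamma(2-\beta)=\gamma$,
we obtain
\begin{equation}\label{eq:mu}
 \mu\ge c\,\eta^{1-\beta/2}h^\gamma ,\qquad\text{and so}\qquad
 \eta h^{2\gamma}\le C\eta^{\beta/2}\mu h^\gamma .
\end{equation}
Let $e=(x-y)/h$, and let $H$ be the Hessian of $z\mapsto\Psi(s,|z|)$ at $x-y$.
It equals $\Psi_{hh}$ in the direction $e$ and $\Psi_h/h$ on $e^\perp$, and
$\Psi_{hh}\le-c\mu h^\gamma+C\eta h^{2\gamma}$. By \eqref{eq:mu} we can fix
$\eta$ so small that
\begin{equation}\label{eq:H}
 H[e]\le-c\mu h^\gamma,\qquad |H|\le C\mu .
\end{equation}

\emph{The second order condition.}
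Write $\nu=\nu(x)$, $X=D^2u(x)$ and $Y=D^2u(y)$. There is a Lagrange multiplier
$m$ such that $(x,y)$ is a critical point of $Z_K-m(d(x)-d(y))$. Differentiating
in $y$ gives $m\nu(y)=Dw(y)-\Psi_he$, so $|m|\le C$. Put $T=D^2\Phi+mD^2d$.
The negative of the Hessian of $Z_K-m(d(x)-d(y))$ is the quadratic form
\begin{align*}
 \cQ(\xi,\zeta)={}&Y[\zeta]-X[\xi]+T(x)[\xi]-T(y)[\zeta]+H[\xi-\zeta]\\
 &+K\psi\,\bigl(\rho'D^2d(x)-2J\nu\otimes\nu\bigr)[\xi]
  +2K\rho'\psi'\,(\nu\cdot\xi)\,e\cdot(\xi-\zeta),
\end{align*}
where $\rho'=\rho'(s)$, $\psi=\psi(h)$ and $\psi'=\psi'(h)$. By maximality,
$\cQ(\xi,\zeta)\ge0$ whenever $\xi\cdot\nu=\zeta\cdot\nu(y)$.

Choose a rotation $R$ with $R\nu=\nu(y)$ and $|R-I|\le Ch$. Then
$Q[\xi]=\cQ(\xi,R\xi)$ defines a nonnegative symmetric matrix $Q$. For
$\zeta=R\xi$ and $|\xi|=1$, the terms containing $T$ and $H$ add up to at most
$C(h+\mu h^2)\le C\psi$ in absolute value. The last term has the form
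$-2K\psi\,(\nu\cdot\xi)(b\cdot\xi)$ with $|b|\le C$. Therefore
\begin{gather*}
 R^TYR=X+Q+K\psi E,\\
 E=-\rho'D^2d(x)+\nu\otimes b+b\otimes\nu+O(1/K)+2J\nu\otimes\nu .
\end{gather*}
The matrix $E-2J\nu\otimes\nu$ is bounded by $C$, and by \eqref{eq:convex} we
have $E|_{\nu^\perp}-\frac\theta4I\in\Gamma_{k-1}$ for large $K$. Using
\eqref{eq:block}, we fix $J$ so that $E\in\Ga$, and then take $s_0\le1/(4J)$.
Apply the first inequality of Lemma~\ref{lem:algebra} to $X$ and $Q+K\psi E$,
with $\ell(A)=\tr(A|_{\nu^\perp})$. It gives
\begin{equation}\label{eq:gain}
 f(y)\ge f(x)\Bigl(1+\frac{\ell(Q)}{\ell(X)}\Bigr).
\end{equation}

\emph{The contradiction.}
For every unit vector $\tau\perp\nu$, the inequality $\cQ(\tau,0)\ge0$ together
with \eqref{eq:small} and \eqref{eq:H} gives $X[\tau]\le C(1+\mu)$. Hence
$\ell(X)\le C(1+\mu)$. Next, $d(x)=d(y)$ implies $|e\cdot\nu|\le Ch$, so we can
choose $\tau$ with $|\tau-e|\le Ch$. Since $\cQ(\tau,-R\tau)\ge0$,
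\begin{align*}
 \ell(Q)\ge Q[\tau]&\ge\cQ(\tau,R\tau)-\cQ(\tau,-R\tau)=-4H\tau\cdot R\tau\\
 &\ge-4H[e]-Ch|H|\ge c\mu h^\gamma
\end{align*}
when $h$ is small. Now \eqref{eq:gain} and \eqref{eq:mu} give
\[
 \omega(h)\ge f(y)-f(x)\ge c\,\frac{\mu h^\gamma}{1+\mu}\ge ch^{2\gamma}.
\]
This is false for small $h$. By \eqref{eq:small}, it is therefore false when
$K$ exceeds a controlled constant $K_0$, and \eqref{eq:halving} is proved.
\end{proof}

\subsection{Level sets of the Laplacian}

Let $S=\Delta u$, extended by zero outside $\Om$, and let $\cM$ be the centered
Hardy--Littlewood maximal operator. For $P>0$, let $r(P)$ be the supremum of
the radii of the balls in $\Om$ on which the mean of $S$ is at least $P$, with
$r(P)=0$ if there are none. The divergence theorem and
Lemma~\ref{lem:lipschitz} give
\begin{equation}\label{eq:radius}
 r(P)\le C/P,\qquad \int_\Om S\le C .
\end{equation}

\begin{proposition}\label{prop:level}
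Let $\eps$ and $C_\eps$ be as in Proposition~\ref{prop:boundary}, and put
$C_1=17nC_\eps$. If $0<\delta\le s_0/4$, $P\ge C_1\delta^{-\eps}$ and
$0<a\le1$, then
\begin{equation}\label{eq:level}
 a^2\,|\{S>(1+a)P\}|\le C\omega(r(P))\,|\{\cM S\ge P\}|+C\delta^{1-k\eps},
\end{equation}
where $C$ may depend on $\eps$, but not on $\delta,P,a$.
\end{proposition}

\begin{proof}
\emph{The envelope.}
Let $u_t(x)$ be the mean of $u$ over $\partial B_t(x)$, with $u_0=u$. For
$0<t<d(x)$ we have the classical identities
\begin{equation}\label{eq:darboux}
 \partial_tu_t(x)=\frac t{n|B_t|}\int_{B_t(x)}S,\qquad
 \Delta u_t=\partial_t^2u_t+\frac{n-1}t\,\partial_tu_t .
\end{equation}
On $\{d>\delta\}$ define
\[
 v(x)=\max_{0\le t\le d(x)}\Bigl(u_t(x)-\frac{Pt^2}{2n}\Bigr).
\]
Proposition~\ref{prop:boundary} gives $u_t(x)-u(x)\le2C_\eps d(x)^{2-\eps}$.
Hence $0\le v-u\le2C_\eps d^{2-\eps}$, and by the choice of $P$ every maximizing
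radius satisfies $t<d(x)/2$. Near a given point $x_1$, the maximum may thus be
taken over the fixed interval $0\le t\le2d(x_1)/3$. So $v$ is locally
semiconvex.

By Alexandrov's theorem \cite[Section~6.4]{EG}, $v$ is twice differentiable
almost everywhere. Its distributional Hessian is the sum of $D^2v\,dx$, where
$D^2v$ denotes the pointwise Hessian, and a nonnegative singular part. At a
point $x$ of twice differentiability, let $t$ be a maximizing radius and let
$B=D^2u_t(x)$. The function $u_t-Pt^2/(2n)$ touches $v$ from below at $x$, so
$D^2v(x)\ge B$. Moreover $B\in\Ga$, since it is a mean of Hessians of $u$.

\emph{A pointwise inequality.}
We claim that, almost everywhere in $\{d>\delta\}$,
\begin{equation}\label{eq:pointwise}
 \sigma_k\Bigl(\frac{D^2u+D^2v}2\Bigr)-f
 \ge\frac{\lambda a^2}{20}\,\mathbf 1_{\{S>(1+a)P\}}
   -\omega(r(P))\,\mathbf 1_{\{\cM S\ge P\}} .
\end{equation}
If $t=0$, then $B=D^2u(x)$, and $S(x)\le P$ by the first identity in
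\eqref{eq:darboux}. The claim is clear in this case.

If $t>0$, then $\partial_tu_t=Pt/n$ and $\partial_t^2u_t\le P/n$ at $x$. By
\eqref{eq:darboux}, the mean of $S$ on $B_t(x)$ equals $P$, and $\tr B\le P$.
In particular $\cM S(x)\ge P$ and $t\le r(P)$. Let $f_*$ be the minimum of $f$
on $\overline{B_t}(x)$, so that $f_*\ge\lambda$ and $f_*\ge f(x)-\omega(r(P))$.
The concavity of $\sigma_k^{1/k}$ gives $\sigma_k(B)\ge f_*$. The second
inequality of Lemma~\ref{lem:algebra}, with $\ell=\tr$, now gives
$\sigma_k((D^2u(x)+B)/2)\ge f_*$. If $S(x)>(1+a)P$, then $\tr B/S(x)\le1/(1+a)$,
and the lower bound improves to
\[
 \frac{2+a}{2\sqrt{1+a}}\,f_*\ge\Bigl(1+\frac{a^2}{20}\Bigr)f_* .
\]
This proves \eqref{eq:pointwise}.

\emph{Integration.}
Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $\{d\le2\delta\}$, $\chi=1$ on
$\{d\ge3\delta\}$ and $|D^2\chi|\le C\delta^{-2}$. We show that
\begin{equation}\label{eq:mass}
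 \int\chi\,\Bigl[\sigma_k\Bigl(\frac{D^2u+D^2v}2\Bigr)-f\Bigr]\le C\delta^{1-k\eps}.
\end{equation}
Together with \eqref{eq:pointwise} and $|\{0<d<3\delta\}|\le C\delta$, this
gives \eqref{eq:level}.

For smooth $U$, the matrix $\sigma_j^{ab}(D^2U)$ is divergence
free~\cite{Reilly}. Suppose that $D^2U\in\overline\Ga$ and $|U-L|\le Nr^2$ in
$B_r$, with $L$ affine. For $j\le k$ and a cutoff function $\zeta$ in $B_r$ with
$|D^2\zeta|\le Cr^{-2}$,
\[
 j\int\zeta\,\sigma_j(D^2U)=\int(U-L)\,\sigma_j^{ab}(D^2U)\,\zeta_{ab}
 \le CN\int_{\operatorname{supp}\zeta}\sigma_{j-1}(D^2U).
\]
Iterating on nested balls, we obtain the local mass bound of~\cite{TW1},
\begin{equation}\label{eq:CLN}
 \int_{B_{r/2}}\sigma_{k-1}(D^2U)\le CN^{k-1}r^n .
\end{equation}

Let $v_i$ be standard mollifications of $v$. On the support of $\chi$ we have
$D^2v_i\in\overline\Ga$ and $D^2v_i\to D^2v$ almost everywhere. Put
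$z=(v_i-u)/2$ and $U_s=u+sz$ for $0\le s\le1$, so that $D^2U_s\in\overline\Ga$.
Two integrations by parts give
\begin{equation}\label{eq:parts}
 \int\chi\,\bigl[\sigma_k(D^2U_1)-f\bigr]
 =\int_0^1\!\!\int z\,\sigma_k^{ab}(D^2U_s)\,\chi_{ab}\,dx\,ds .
\end{equation}
The integrand on the right is supported in $\{2\delta\le d\le3\delta\}$. Cover
this set by at most $C\delta^{1-n}$ balls $B_{\delta/4}(x)$ centered in it.
For large $i$, we have $|z|+|U_s-L_x|\le C\delta^{2-\eps}$ on $B_{\delta/2}(x)$.
By \eqref{eq:CLN} with $N=C\delta^{-\eps}$, the right-hand side of
\eqref{eq:parts} is at most
\[
 C\delta^{2-\eps}\cdot\delta^{-2}\cdot\delta^{1-n}\cdot\delta^{n-(k-1)\eps}
 =C\delta^{1-k\eps}.
\]
Since $\sigma_k(D^2U_1)\ge0$, Fatou's lemma gives \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
We begin with the a priori estimate. In Proposition~\ref{prop:level} take
$\eps=1/(p+k+1)$, $a=1$ and $\delta=(C_1/P)^{1/\eps}$. If $P_0$ is large, then
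by \eqref{eq:radius}
\[
 |\{S>2P\}|\le C\omega(C/P_0)\,|\{\cM S\ge P\}|+CP^{-p-1}\qquad(P\ge P_0),
\]
with $C$ independent of $P_0$. Multiply by $pP^{p-1}$ and integrate over
$P\ge P_0$. Since $\cM$ is bounded on $L^p$,
\[
 2^{-p}\int_\Om S^p\le P_0^p|\Om|+C\omega(C/P_0)\int_\Om S^p+C .
\]
Fix $P_0$ so that $C\omega(C/P_0)\le2^{-p-1}$. Then $\|S\|_{L^p}\le C$. As
$|D^2u|\le S$, this and Lemma~\ref{lem:lipschitz} bound $\|u\|_{W^{2,p}(\Om)}$.

Now let $u$ be a weak solution with the data of the theorem. After a dilation,
$\Om$ has diameter at most $1/2$. Extend $\varphi$ to $\Phi\in C^3(\R^n)$ by
means of the charts and a partition of unity. Replace $\omega$ by a concave
majorant, and extend $f$ to $\R^n$ with the same modulus and bounds. Let
$\Phi_j,f_j,d_j$ be the mollifications of $\Phi,f,d$ at scale $1/j$, and let
$\Om_j\supset\overline\Om$ be the domain bounded by $\{d_j=-2/j\}$. The smooth
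boundaries $\partial\Om_j$ converge to $\partial\Om$ in $C^3$, and all the
quantities on which our constants depend are uniform for large $j$.

On a smooth strictly $(k-1)$-convex domain, problem \eqref{eq:dirichlet} with
smooth data and $f>0$ has an admissible solution that is smooth up to the
boundary (\cite[Theorem~3]{CNS}, see also \cite{Trudinger}). Let $u_j$ be this
solution for $\Om_j,f_j,\Phi_j$. The $u_j$ are bounded in $W^{2,p}(\Om)$. By
Lemma~\ref{lem:lipschitz}, a subsequence converges uniformly on $\overline\Om$
to a $k$-convex function $u_*$ with $u_*=\varphi$ on $\partial\Om$.

Hessian measures converge weakly under locally uniform convergence of
continuous $k$-convex functions \cite[Theorem~1.1]{TW1}, so
$\mu_k[u_*]=f\,dx$. Two $k$-convex functions in $C(\overline\Om)$ with the same
Hessian measure and boundary values coincide \cite[Theorem~3.1]{TW1}. Thus
$u=u_*$, and $u$ inherits the $W^{2,p}$ bound.
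\end{proof}

\section{Global \texorpdfstring{$C^{2,\alpha}$}{C2,alpha} estimates}\label{sec:c2alpha}

We return to the smooth setting of Section~\ref{sec:wp}, now with
$\omega(t)=Ct^\alpha$.

\subsection{A bound for the Laplacian}

\begin{proposition}\label{prop:trace}
We have $\Delta u\le C$ in $\Om$.
\end{proposition}

\begin{proof}
Take $\eps=0$ in Proposition~\ref{prop:level} and let $\delta\to0$. For
$P\ge C_1$ and $0<a\le1$ this gives
\begin{equation}\label{eq:level0}
 a^2\,|\{S>(1+a)P\}|\le C\,r(P)^\alpha\,|\{\cM S\ge P\}| .
\end{equation}
Let $M=\sup S$. We may assume that $M\ge2C_1$. Write $\phi(l)=|\{S>l\}|$. Given
$M/2\le l<l'\le M$, put $P=(l+l')/2$ and $a=(l'-l)/(l+l')$, so that
$(1+a)P=l'$ and $(l'-l)/(2M)\le a\le1$.

If the mean of $S$ on a ball is at least $P$, then the mean of $(S-l)_+$ there
is at least $(l'-l)/2$. Also $\int(S-l)_+\le M\phi(l)$. By these two facts and
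the weak $(1,1)$ inequality for $\cM$,
\[
 r(P)^n+|\{\cM S\ge P\}|\le\frac{CM}{l'-l}\,\phi(l).
\]
Substituting in \eqref{eq:level0}, we find
\[
 \phi(l')\le C\Bigl(\frac M{l'-l}\Bigr)^4\phi(l)^{1+\alpha/n}.
\]
For $l_j=(3/4-2^{-j-2})M$ this reads
$\phi(l_{j+1})\le C\,16^j\phi(l_j)^{1+\alpha/n}$. Hence $\phi(l_j)\to0$ if
$\phi(l_0)$ is below a controlled constant. By \eqref{eq:radius},
$\phi(l_0)\le C/M$. So if $M$ exceeded a controlled constant, we would have
$\phi(3M/4)=0$. This is impossible, since $S$ is continuous in $\Om$ with
supremum $M$.
\end{proof}

\subsection{H\"older continuity of the Hessian}

We use the following boundary form of the Evans--Krylov theorem, from Silvestre
and Sirakov \cite[Theorem~1.4(b)]{SS}. Let $F$ be uniformly elliptic and either
convex or concave, with $F(0)=0$. Let $F(D^2u)=g$ in a $C^{2,\alpha}$ domain,
with $g\in C^\alpha$ and $C^{2,\alpha}$ boundary values. Then, for some
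$\alpha_0\in(0,\alpha]$, the $C^{2,\alpha_0}(\overline\Om)$ norm of $u$ is
bounded in terms of $n$, $\alpha$, $\sup|u|$, the ellipticity constants, the
domain and the norms of the data.

\begin{proof}[Proof of Theorem~\ref{thm:c2alpha}]
Let $G=\sigma_k^{1/k}$. By Proposition~\ref{prop:trace}, $D^2u$ takes values in
a compact convex set $\cK=\{A\in\Ga:\sigma_k(A)\ge\lambda,\ \tr A\le C\}$. The
operator $F(A)=\min_{B\in\cK}G^{ij}(B)A_{ij}$ is concave and uniformly elliptic.
It agrees with $G$ on $\cK$, because $G$ is concave and homogeneous of degree
one. The theorem just quoted gives
$\|u\|_{C^{2,\alpha_0}(\overline\Om)}\le C$.

Fix $x_0\in\overline\Om$ and $0<r<1$, and let $a^{ij}=G^{ij}(D^2u(x_0))$. For
$x,y\in\Om\cap B_{2r}(x_0)$, we have $|G^{ij}-a^{ij}|\le Cr^{\alpha_0}$ on the
segment from $D^2u(x)$ to $D^2u(y)$. Integrating along this segment and using
$G(D^2u)=f^{1/k}$, we obtain
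\[
 [a^{ij}u_{ij}]_{C^\alpha(\Om\cap B_{2r}(x_0))}\le C+Cr^{\alpha_0}[D^2u]_{C^\alpha(\Om)} .
\]
Let $0\le\zeta\le1$ be a cutoff function in $B_{2r}(x_0)$ that equals one on
$B_r(x_0)$. The function $\zeta w$ vanishes on $\partial\Om$. Apply to it the
global Schauder estimate in $\Om$ for the operator $a^{ij}\partial_{ij}$
\cite[Theorem~6.6]{GT}. The terms with derivatives of $\zeta$ are bounded by the
$C^2$ estimate, so
\[
 [D^2u]_{C^\alpha(\Om\cap B_r(x_0))}\le C_r+Cr^{\alpha_0}[D^2u]_{C^\alpha(\Om)} ,
\]
with $C$ independent of $r$. Pairs of points at distance at least $r$ contribute
at most $Cr^{-\alpha}$ to the seminorm. Taking the supremum over $x_0$, and
fixing $r$ so that $Cr^{\alpha_0}\le1/2$, we conclude that
$\|u\|_{C^{2,\alpha}(\overline\Om)}\le C$.

Finally, let $u$ be a weak solution. The estimate applies uniformly to the
functions $u_j$ in the proof of Theorem~\ref{thm:wp}, a subsequence of which
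converges to $u$ uniformly on $\overline\Om$. By the Arzel\`a--Ascoli theorem,
$u$ belongs to $C^{2,\alpha}(\overline\Om)$ and satisfies the same bound.
\end{proof}

\end{document}
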